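# Closed range is an open condition on interpolation scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Mitrea proved that the Fredholm property is stable on interpolation scales of quasi-Banach spaces, provided the target scale has an "intersection property". We show that for an operator between couples no finiteness assumption is needed. For the complex and real methods, the set of parameters at which the operator has closed range is open. The reduced minimum modulus varies continuously, and nullity and deficiency are constant on each component of this set. For Banach couples and the complex method we find the optimal radius of stability. For general interpolating families we remove the intersection property, extend the Kalton–Mitrea theorem to semi-Fredholm operators and complexes, and show that dimensions jump only at isolated points.

## 1. Introduction

All spaces are complex. By the Aoki–Rolewicz theorem we may renorm so that all quasi-norms are $p$-norms for a fixed $p\in(0,1]$. For a bounded operator $A$ between $p$-Banach spaces put
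$$\alpha(A)=\dim\ker A,\qquad \beta(A)=\operatorname{codim}\operatorname{ran}A,\qquad \gamma(A)=\inf_{Ax\ne0}\frac{\|Ax\|}{\operatorname{dist}(x,\ker A)}.$$
Dimensions take values in $\{0,1,\dots,\infty\}$, and $\gamma(0)=\infty$. By the open mapping theorem, $A$ has closed range if and only if $\gamma(A)>0$. It is *semi-Fredholm* if its range is closed and $\min(\alpha,\beta)<\infty$.

### Previous results

Šneĭberg [Š] proved that invertibility is an open condition on complex interpolation scales of Banach spaces. Fredholm operators were treated in [CS], among other papers. The strongest results I know are the following.

* **Quasi-Banach scales.** Kalton and Mitrea [KM, Theorems 2.3, 2.5] proved that being onto and being bounded below are open conditions. Their main theorem [KM, Theorem 2.9] assumes that the target scale has the intersection property. It states that the Fredholm set is open, the index is locally constant, and $\alpha,\beta$ are upper semicontinuous there.
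* **Banach couples.** Förster and Günther [FG] proved for the complex method that the semi-Fredholm set is open and that $\alpha,\beta$ are locally constant on it. Asekritova, Kruglyak and Mastyło [AKM1] proved semi-Fredholm stability results for the methods of [CKMR], and estimated the moduli of injection and surjection.
* **Compatibility.** The inverses of an operator at nearby parameters agree [AM, KMM, AKM2].

All these results assume that the kernel or the cokernel is finite-dimensional.

### New results

Let $T:(X_0,X_1)\to(Y_0,Y_1)$ be a nonzero operator between arbitrary quasi-Banach couples, and let $M=\max_{l=0,1}\|T\|_{X_l\to Y_l}$. Let $T_\theta:X_\theta\to Y_\theta$ be obtained either by the complex method of [KM], which is Calderón's method for Banach couples, or by the real method with a fixed $q\in(0,\infty]$. The quasi-norms are specified in §6. We assume no density or analytic convexity.

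**Theorem 1.** Let $\Theta=\{\theta\in(0,1):T_\theta\text{ has closed range}\}$.

(a) The set $\Theta$ is open. Moreover, $\min\{1,\gamma(T_\theta)/M\}^p$ is locally Hölder continuous of order $p$ on $(0,1)$.

(b) The numbers $\alpha(T_\theta)$ and $\beta(T_\theta)$ are constant on each component of $\Theta$.

(c) On each component of $\Theta$, the space $\operatorname{ran}T_\theta\cap Y_0\cap Y_1$ is independent of $\theta$. So is the closure of $\ker T_\theta$ in $X_0+X_1$.

To my knowledge, (a) is new even for Banach couples, and even for the scale of Lebesgue spaces.

**Theorem 2.** Consider Banach couples and the complex method. For $\theta,\sigma\in(0,1)$ put
$$k=\min\Big\{1,\frac{\gamma(T_\theta)}M\Big\},\qquad \rho=\frac{|\sin\frac\pi2(\sigma-\theta)|}{\sin\frac\pi2(\sigma+\theta)}.$$
If $\rho<k$, then $T_\sigma$ has closed range and
$$\gamma(T_\sigma)\ge M\Big(\frac{k-\rho}{1-k\rho}\Big)^2 .$$
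The condition $\rho<k$ is optimal. For all $\theta\ne\sigma$ there is an operator on a Hilbert couple with $k=\rho$ such that the range of $T_\sigma$ is not closed.

The third theorem is set in the general framework of [KM]. Let $U$ be a locally compact, locally connected Hausdorff space. We discard its isolated points, where there is no stability question. Let $\delta:U\times U\to\mathbb C$ be continuous and vanish exactly on the diagonal.

A *scale* is a $p$-Banach space $\mathcal F$ of functions from $U$ to a Hausdorff topological vector space. Its point evaluations are required to be continuous, and it must have the following division property.

> **(D)** For each relatively compact open $V\subset U$ there is $D>0$ such that, if $w\in V$, $f\in\mathcal F$ and $f(w)=0$, then $f=\delta(\cdot,w)u$ with $u\in\mathcal F$ and $\|u\|\le D\|f\|$.

The fibre $X_z=\{f(z):f\in\mathcal F\}$ carries the quotient quasi-norm. Let $\mathcal G$ be a second scale, with fibres $Y_z$. An *interpolating family* is a bounded linear map $T:\mathcal F\to\mathcal G$ of the form $(Tf)(z)=T_zf(z)$.

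Take $M>0$ with $\|T\|\le M$, and take $D$ valid on $V$ for all scales under consideration. For $z,w\in V$ put
$$\Gamma(z)=\min\{1,\gamma(T_z)/M\}^p,\qquad \varepsilon(z,w)=\big(D\max\{|\delta(z,w)|,|\delta(w,z)|\}\big)^p .$$
Call $w$ *regular* for $T$ if $\gamma(T_z)$ is bounded away from zero on some set having $w$ as an accumulation point. Let $\Omega_T$ be the set of regular points, and let $\Gamma^*=\mathbf 1_{\Omega_T}\Gamma$.

**Theorem 3.** Let $T:\mathcal F\to\mathcal G$ be any interpolating family.

(a) The set $\Omega_T$ is open, $T_w$ has closed range for $w\in\Omega_T$, and
$$|\Gamma^*(z)-\Gamma^*(w)|\le6\,\varepsilon(z,w)\qquad(z,w\in V).$$
A compact set contains at most countably many points outside $\Omega_T$ at which the range is closed.

(b) The numbers $\alpha(T_z)$ and $\beta(T_z)$ are locally constant on $\Omega_T$.

(c) If $T_w$ is semi-Fredholm, there is an integer $j\ge0$ such that every $z\neq w$ near $w$ lies in $\Omega_T$ and satisfies
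$$\alpha(T_z)=\alpha(T_w)-j,\qquad \beta(T_z)=\beta(T_w)-j .$$
In particular, the Fredholm and semi-Fredholm sets are open, and the index is locally constant on them.

(d) Let $S:\mathcal E\to\mathcal F$ be an interpolating family with $TS=0$, and put $h(z)=\dim(\ker T_z/\operatorname{ran}S_z)$. Then $h$ is locally constant on $\Omega_S\cap\Omega_T$. Suppose that $S_w,T_w$ have closed range and $h(w)<\infty$. Then every $z\ne w$ near $w$ lies in $\Omega_S\cap\Omega_T$ and satisfies
$$h(z)=h(w)-j_S(w)-j_T(w),$$
where the nonnegative integers $j_S(w),j_T(w)$ are defined in §3.

Part (c) contains [KM, Theorem 2.9], with a weaker hypothesis and a stronger conclusion. The intersection property forces $\bigcap_zY_z$ to be dense in each fibre, so it excludes, for example, the scale of weak Lebesgue spaces. Taking alternating sums in (d) shows that the Euler characteristic of a finite Fredholm complex is locally constant.

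### Method and credit

The main device is the space $\mathcal A_w$ of admissible functions that take values in the range at every point other than $w$. It is automatically closed under division at $w$. We use it to factor $T_z$ into a surjection followed by an embedding, and estimate the two factors separately.

Regular points and jumps are modelled on Kato's theory of pencils and semi-regular operators [Ka, Mü]. Förster and Günther [FG] used Kato's theory to exclude jumps for semi-Fredholm operators on Banach couples. Gaps between spaces of admissible functions are used in [KrM]. The finite-dimensional augmentation in §5 modifies the one in [KM]. Estimates of Schwarz–Pick type in interpolation go back to [Š].

## 2. Preliminaries

Write $\langle x\rangle=\|x\|^p$. This quantity satisfies the triangle inequality. A subscript $z$ refers to the fibre at $z$. Local arguments take place in a fixed $V$, and we abbreviate $\varepsilon=\varepsilon(z,w)=\varepsilon(w,z)$. Property (D) gives
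$$f(w)=0\quad\Longrightarrow\quad\langle f(z)\rangle_z\le\varepsilon\langle f\rangle. \tag{1}$$
Apply this to $f-f_1$, where $f_1(w)=f(w)$, and take the infimum over $f_1$. For every $f$ we get
$$\langle f(z)\rangle_z\le(1+\varepsilon)\langle f(w)\rangle_w+\varepsilon\langle f\rangle. \tag{2}$$

We also use the standard iteration from the proof of the open mapping theorem.

**Lemma 4.** Let $A$ be a bounded operator from a $p$-Banach space $X$ to a $p$-normed space $L$, not necessarily complete. Let $C>0$ and $0\le r<1$. Suppose that for each $y\in L$ there is $x$ with $\langle x\rangle\le C\langle y\rangle$ and $\langle y-Ax\rangle\le r\langle y\rangle$. Then each $y\in L$ equals $Ax$ for some $x$ with $\langle x\rangle\le C\langle y\rangle/(1-r)$.

*Proof.* Apply the hypothesis to the successive remainders and sum the resulting series in $X$. ∎

## 3. Regular points

Define
$$\mathcal A_w=\mathcal A_w^T=\{g\in\mathcal G: g(z)\in\operatorname{ran}T_z\text{ for all }z\ne w\},\qquad L_w=L_w^T=\{g(w):g\in\mathcal A_w\}.$$
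The linear space $\mathcal A_w$ need not be closed. It contains $T\mathcal F$. If $u\in\mathcal G$ and $\delta(\cdot,w)u\in\mathcal A_w$, then $u\in\mathcal A_w$. The *jump* of $T$ at $w$ is
$$j_T(w)=\dim(L_w/\operatorname{ran}T_w).$$

**Lemma 5.** If $w$ is regular, then $T_w$ has closed range and $j_T(w)=0$.

*Proof.* Suppose $\gamma(T_z)^p\ge c>0$ on a set $E\not\ni w$ that accumulates at $w$. Let $0\ne y=g(w)$ with $g\in\mathcal A_w$.

By (2), $\langle g(z)\rangle_z<2\langle y\rangle_w$ for $z\in E$ near $w$. Since $g(z)\in\operatorname{ran}T_z$, there is $f_z\in\mathcal F$ with
$$(Tf_z)(z)=g(z),\qquad\langle f_z\rangle\le 2\langle y\rangle_w/c.$$
The function $g-Tf_z$ vanishes at $z$, so (1) gives
$$\langle y-T_wf_z(w)\rangle_w\le\varepsilon(z,w)\langle g-Tf_z\rangle .$$
The right side tends to $0$ as $z\to w$ in $E$. Thus Lemma 4 applies to $T_w:X_w\to L_w\subset Y_w$ with $C=2/c$ and $r=1/2$. It gives $L_w=\operatorname{ran}T_w$ and $\gamma(T_w)>0$. ∎

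**Proposition 6.** If $T_w$ has closed range and $j_T(w)=0$, then $\Gamma(z)\ge\Gamma(w)-6\varepsilon(z,w)$ for all $z\in V$.

*Proof.* Rescale so that $M=1$. We may assume that $z\neq w$ and $6\varepsilon<\Gamma(w)$. Fix $a$ with $6\varepsilon<a<\Gamma(w)$. In particular, $a<1$ and $\varepsilon<1/6$.

Let $g\in\mathcal A_w$. Then $g(w)\in\operatorname{ran}T_w$, so there is $f\in\mathcal F$ with $(Tf)(w)=g(w)$ and $\langle f\rangle\le\langle g(w)\rangle_w/a$. By (D), $g-Tf=\delta(\cdot,w)u$, and $u\in\mathcal A_w$. The scalar multiple $g'=\delta(z,w)u$ lies in $\mathcal A_w$, and
$$g(z)=T_zf(z)+g'(z),\qquad \langle f\rangle\le\frac{\langle g(w)\rangle_w}{a},\qquad \langle g'\rangle\le\varepsilon\big(\langle g\rangle+\langle f\rangle\big). \tag{3}$$

*Step 1: solving with a bound in terms of $g$.* By (3), $\langle f\rangle\le\langle g\rangle/a$ and $\langle g'\rangle\le(2\varepsilon/a)\langle g\rangle$. Repeat the construction with $g'$ in place of $g$, and so on, and sum the series. For every $g\in\mathcal A_w$ this gives $x\in X_z$ with
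$$T_zx=g(z),\qquad\langle x\rangle_z\le\frac{\langle g\rangle}{a-2\varepsilon}. \tag{4}$$

*Step 2: choosing a small $g$.* Let $y\in\operatorname{ran}T_z$ with $\langle y\rangle_z=1$. Put
$$\nu=\inf\{\langle g\rangle:g\in\mathcal A_w,\ g(z)=y\},\qquad \phi=\frac{1+\varepsilon+\varepsilon\nu}{a}.$$
The number $\nu$ is finite because $T\mathcal F\subset\mathcal A_w$.

Let $g$ run through a minimizing sequence. Inequality (2), with $z$ and $w$ interchanged, and (3) give
$$\limsup\langle f\rangle\le\phi,\qquad\limsup\langle g'\rangle\le\varepsilon(\nu+\phi). \tag{5}$$
The function $Tf+g'$ belongs to $\mathcal A_w$ and has value $y$ at $z$. Hence $\nu\le(1+\varepsilon)\phi+\varepsilon\nu$, and so
$$a\nu\le(1+\varepsilon)^2+\varepsilon(1+\varepsilon+a)\nu\le2+3\varepsilon\nu .$$
Thus $\nu\le2/(a-3\varepsilon)$.

*Step 3: conclusion.* Apply (4) to $g'$, and use (3) and (5):
$$\inf_{T_zx=y}\langle x\rangle_z\le\phi+\frac{\varepsilon(\nu+\phi)}{a-2\varepsilon}=\frac{(a-\varepsilon)\phi+\varepsilon\nu}{a-2\varepsilon}.$$
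Since $a<1$, we have $(a-\varepsilon)\phi\le(1-\varepsilon)(1+\varepsilon+\varepsilon\nu)\le1+\varepsilon\nu$. The infimum is therefore at most
$$\frac{1+2\varepsilon\nu}{a-2\varepsilon}\le\frac{a+\varepsilon}{(a-2\varepsilon)(a-3\varepsilon)}\le\frac1{a-6\varepsilon}.$$
So $\gamma(T_z)^p\ge a-6\varepsilon$. Let $a\uparrow\Gamma(w)$. ∎

**Proof of Theorem 3(a).** Since $U$ has no isolated points, Lemma 5 and Proposition 6 give
$$w\in\Omega_T\iff T_w\text{ has closed range and }j_T(w)=0. \tag{6}$$

Suppose $\Gamma^*(w)>6\varepsilon(z,w)$. By Proposition 6 and the continuity of $\varepsilon$, the function $\Gamma$ is bounded away from zero near $z$. Hence $z\in\Omega_T$ and $\Gamma^*(z)\ge\Gamma^*(w)-6\varepsilon(z,w)$. This inequality is trivial when $\Gamma^*(w)\le6\varepsilon(z,w)$. By symmetry the stated estimate follows, and so $\Omega_T=\{\Gamma^*>0\}$ is open.

For each $n$, the set $\{w\notin\Omega_T:\gamma(T_w)\ge1/n\}$ has no accumulation point, because such a point would belong to the open set $\Omega_T$. It therefore meets each compact set in a finite set. This proves the countability assertion. ∎

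## 4. Constancy of dimensions

For subspaces $A,B$ of a $p$-Banach space, write $A\prec_\eta B$ if for each $x\in A$ there is $y\in B$ with $\langle x-y\rangle\le\eta\langle x\rangle$.

The *lift* of a subspace of a fibre is its inverse image under evaluation. The lifts of the kernel and the range are
$$K_z=\{f\in\mathcal F:f(z)\in\ker T_z\},\qquad I_z=\{g\in\mathcal G:g(z)\in\operatorname{ran}T_z\}.$$

**Lemma 7.** If $0<a<\Gamma(w)$ and $\eta=2\varepsilon(z,w)/a$, then $K_z\prec_\eta K_w$ and $I_w\prec_\eta I_z$.

*Proof.* Assume $M=1$. If $f\in K_z$, then $\langle(Tf)(w)\rangle_w\le\varepsilon\langle f\rangle$ by (1). Choose $f_1$ with $(Tf_1)(w)=(Tf)(w)$ and $\langle f_1\rangle\le\varepsilon\langle f\rangle/a$. Then $f-f_1\in K_w$.

If $g\in I_w$, use (D) to write $g=Tf+\delta(\cdot,w)u$ with $\langle f\rangle\le\langle g\rangle/a$. Then $g-\delta(z,w)u\in I_z$, and $\langle\delta(z,w)u\rangle\le\varepsilon\langle g-Tf\rangle\le\eta\langle g\rangle$. ∎

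Duality is not available, so we compare dimensions by volume.

**Lemma 8.** Let $I\subset K$ and $I'\subset K'$ be closed subspaces of a $p$-Banach space. Suppose that $K'\prec_\eta K$ and $I\prec_\eta I'$, where $0<\eta<1/9$. Then
$$\dim K'/I'\le\kappa(\eta)\dim K/I,\qquad\text{where}\quad\kappa(\eta)=\frac{\log(6/\eta)}{\log(1/(9\eta))}.$$
Note that $\kappa(\eta)\to1$ as $\eta\to0$.

*Proof.* We may assume that $n=\dim K/I<\infty$. We use the metric $\langle x-y\rangle$. In a space of complex dimension $m$, an open ball of radius $r$ has volume proportional to $r^{2m/p}$.

Take a subspace of $K'/I'$ of finite dimension $m$. In its open unit ball choose a maximal set of points with mutual distances at least $9\eta$. The open balls of radius $9\eta$ about these points cover the unit ball. So the number $N$ of points satisfies $N\ge(9\eta)^{-2m/p}$.

Represent the points by $k_i'\in K'$ with $\langle k_i'\rangle<1$. Choose $k_i\in K$ with $\langle k_i-k_i'\rangle\le\eta$. Then $\langle k_i\rangle<2$.

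Suppose $\langle k_i-k_l-u\rangle<\eta$ for some $u\in I$. Then $\langle u\rangle<5$, so there is $u'\in I'$ with $\langle u-u'\rangle\le5\eta$. It follows that $\langle k_i'-k_l'-u'\rangle<8\eta$, which forces $i=l$.

Thus the open balls of radius $\eta/2$ about the points $k_i+I$ are disjoint. They lie in the ball of radius $3$ in $K/I$, so $N\le(6/\eta)^{2n/p}$. Comparing the two bounds for $N$ gives $m\le\kappa(\eta)n$. ∎

**Proposition 9.** Let $A_z\subset B_z$ be subspaces of the fibres of a scale. Suppose that each of $(A_z)$ and $(B_z)$ is the family of kernels, or the family of ranges, of an interpolating family that is regular at $w$. Then $d(z)=\dim B_z/A_z$ is constant near $w$.

*Proof.* By Theorem 3(a), the functions $\Gamma$ of both families are bounded away from zero near $w$. So the lifts $\hat A_z,\hat B_z$ are closed there, and Lemma 7 applies with $z$ and $w$ in either order. Hence
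$$\hat A_z\prec_\eta\hat A_w\prec_\eta\hat A_z,\qquad \hat B_z\prec_\eta\hat B_w\prec_\eta\hat B_z,$$
where $\eta\to0$ as $z\to w$.

Since $d(z)=\dim\hat B_z/\hat A_z$, Lemma 8 gives $d(z)\le\kappa(\eta)d(w)$ and $d(w)\le\kappa(\eta)d(z)$. Whether $d(w)$ is finite or infinite, this forces $d(z)=d(w)$ for $z$ near $w$. ∎

Zero families are regular everywhere. Proposition 9 therefore proves Theorem 3(b) and the first assertion of Theorem 3(d).

## 5. Jumps

In this section $TS=0$, and both $S_w$ and $T_w$ have closed range.

Let $\mathcal F\oplus\mathbb C^m$ be the space of functions $z\mapsto(f(z),t)$, where $f\in\mathcal F$ and $t\in\mathbb C^m$ is constant. Put $\langle(f,t)\rangle=\langle f\rangle+\sum|t_i|^p$. This is a scale, since a function in it that vanishes at one point has $t=0$.

Suppose $g_1,\dots,g_m\in\mathcal A_w^T$ have values at $w$ that are linearly independent modulo $\operatorname{ran}T_w$. Define an interpolating family
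$$T':\mathcal F\oplus\mathbb C^m\to\mathcal G,\qquad T'(f,t)=Tf+\sum_it_ig_i .$$
It has two properties.

* **(P1)** $\ker T'_w=\ker T_w\oplus0$. The range of $T'_w$ is closed, being the sum of a closed subspace and a finite-dimensional one.
* **(P2)** For $z\ne w$ we have $\operatorname{ran}T'_z=\operatorname{ran}T_z$. The map $(x,t)\mapsto t$ sends $\ker T'_z$ onto $\mathbb C^m$, with kernel $\ker T_z\oplus0$.

We also note that
$$Tf=0\quad\text{for all }f\in\mathcal A_w^S. \tag{7}$$
Indeed, $Tf$ vanishes at every $z\ne w$, and hence also at $w$ by (1).

**Lemma 10.** We have $j_S(w)\le h(w)$ and $j_T(w)\le h(w)$.

*Proof.* By (7), $L_w^S\subset\ker T_w$. This gives the first inequality.

For the second, assume $h(w)<\infty$ and take any $g_1,\dots,g_m$ as above. In $\mathcal F\oplus\mathbb C^m$, let $K_z$ be the lift of $\ker T'_z$ and let $I_z$ be the lift of $\operatorname{ran}S_z\oplus0$. By (P1), $\dim K_w/I_w=h(w)$.

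Apply Lemma 7 to $T'$ and to $(S,0)$. It gives $K_z\prec_\eta K_w$ and $I_w\prec_\eta\overline{I_z}$, with $\eta\to0$ as $z\to w$. By Lemma 8, $\dim K_z/\overline{I_z}\le h(w)$ for $z$ near $w$.

For $z\ne w$, the continuous map $(f,t)\mapsto t$ vanishes on $\overline{I_z}$ and, by (P2), maps $K_z$ onto $\mathbb C^m$. Hence $m\le h(w)$. ∎

**Lemma 11.** Suppose that $n=j_S(w)$ and $m=j_T(w)$ are finite. Then every $z\ne w$ near $w$ lies in $\Omega_S\cap\Omega_T$ and satisfies $h(z)+n+m=h(w)$. Here $h(w)=\infty$ is allowed.

*Proof.* Construct $T'$ with $m=j_T(w)$, so that $\operatorname{ran}T'_w=L_w^T$. By (P2), $\mathcal A_w^{T'}=\mathcal A_w^T$. Thus $j_{T'}(w)=0$, and $w\in\Omega_{T'}$ by (6).

Similarly, choose $f_1,\dots,f_n\in\mathcal A_w^S$ whose values at $w$ form a basis of $L^S_w$ modulo $\operatorname{ran}S_w$. Define
$$S':\mathcal E\oplus\mathbb C^n\to\mathcal F\oplus\mathbb C^m,\qquad S'(\varphi,s)=\Big(S\varphi+\sum_is_if_i,\ 0\Big).$$
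Then $\mathcal A_w^{S'}=\mathcal A_w^S\oplus0$, and $w\in\Omega_{S'}$ for the same reason. By (7), $T'S'=0$.

By Proposition 9, $h'(z)=\dim(\ker T'_z/\operatorname{ran}S'_z)$ is constant near $w$. By (P1), $h'(w)+n=h(w)$. For $z\ne w$ we have $\operatorname{ran}S'_z=\operatorname{ran}S_z\oplus0$, so (P2) gives $h'(z)=h(z)+m$. This proves the formula.

Finally, let $z\in\Omega_{T'}\setminus\{w\}$. Then $\operatorname{ran}T_z=\operatorname{ran}T'_z$ is closed, and $L_z^T\subset L_z^{T'}=\operatorname{ran}T_z$. Hence $z\in\Omega_T$ by (6). The same argument applies to $S$. ∎

**Proof of Theorem 3(c),(d).** Lemmas 10 and 11 give the rest of (d).

For (c), consider the two complexes
$$0\to\mathcal F\xrightarrow{T}\mathcal G\qquad\text{and}\qquad\mathcal F\xrightarrow{T}\mathcal G\to0.$$
Their functions $h$ are $\alpha(T_z)$ and $\beta(T_z)$, and zero families have jump $0$. One of $\alpha(T_w),\beta(T_w)$ is finite, so $j=j_T(w)<\infty$ by Lemma 10. Now apply Lemma 11 to both complexes. ∎

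## 6. Couples: proof of Theorem 1

Give $X_0+X_1$ the $p$-norm defined by $\langle x\rangle=\inf\{\langle x_0\rangle_{X_0}+\langle x_1\rangle_{X_1}:x=x_0+x_1\}$. For both methods, $\delta(z,w)=z-w$.

**The complex method** [KM, §3]. Here $U=\{0<\operatorname{Re}z<1\}$. The space $\mathcal F$ consists of the bounded continuous functions $f:\overline U\to X_0+X_1$ that are analytic in $U$, and are bounded and continuous into $X_l$ on the line $\operatorname{Re}z=l$ for $l=0,1$. Analytic means locally given by power series. The quasi-norm is
$$\|f\|=\max\Big\{\sup_t\|f(it)\|_{X_0},\ \sup_t\|f(1+it)\|_{X_1},\ \sup_{z\in U}\|f(z)\|_{X_0+X_1}\Big\}.$$
This is a scale. It is complete because uniform limits of analytic functions are analytic [KM, Proposition 3.2]. Property (D) follows from the Cauchy-type estimates for Taylor coefficients [KM, Proposition 3.1]. Neither fact uses density of $X_0\cap X_1$.

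Vertical translations are isometries of $\mathcal F$. So the fibres on the line $\operatorname{Re}z=\theta$ all equal $X_\theta$, with the same quasi-norm.

**The real method** (see [KM, CKMR]). Decrease $p$ so that $p\le q$, and let $U=\{1<|z|<e\}$. The space $\mathcal F$ consists of the functions $f(z)=\sum_{n\in\mathbb Z}x_nz^n$, with $x_n\in X_0\cap X_1$, for which
$$\max_{l=0,1}\big\|\big(e^{ln}\|x_n\|_{X_l}\big)_n\big\|_{\ell^q}<\infty .$$
We take $\|f\|$ to be the infimum of this quantity over all representations of $f$. This is a $p$-Banach space with continuous evaluations into $X_0+X_1$.

To check (D), suppose $f(w)=0$ and put
$$y_n=\sum_{k>n}w^{k-n-1}x_k=-\sum_{k\le n}w^{k-n-1}x_k .$$
The first series converges in $X_1$ and the second in $X_0$. Since $y_{n-1}-wy_n=x_n$, we have $f(z)=(z-w)\sum y_nz^n$. Minkowski's inequality in $\ell^{q/p}$ gives (D), with
$$D^p=\sup_{w\in V}\max\{(|w|^p-1)^{-1},(e^p-|w|^p)^{-1}\}.$$

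The fibre at $e^\theta$ is the discrete $J$-method space. It equals $(X_0,X_1)_{\theta,q}$ by the equivalence theorem [BL, §3.11], and we give it the fibre quasi-norm. Rotations are isometries of $\mathcal F$. So the fibres on the circle $|z|=e^\theta$ coincide isometrically.

**Proof of (a) and (b).** The operator $T$ defines an interpolating family of norm at most $M$. The function $\gamma(T_z)$ is constant on vertical lines in the first case and on circles in the second. Hence *every point at which the range is closed is regular*. So $\Gamma^*=\Gamma$, and Theorem 3(a),(b) give the result.

**Proof of (c).** Let $J$ be a component of $\Theta$.

For $y\in Y_0\cap Y_1$, the constant function $y$ belongs to $\mathcal G$. Consider the family $T'(f,t)=Tf+ty$ on $\mathcal F\oplus\mathbb C$. It has closed range wherever $T$ does, and it is regular at these points by the same invariance. By Proposition 9, $\dim(\operatorname{ran}T'_\theta/\operatorname{ran}T_\theta)$ is constant on $J$. This dimension is zero exactly when $y\in\operatorname{ran}T_\theta$. This proves the assertion about ranges.

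Next fix $\theta\in J$, and let $N$ be the closure of $\ker T_\theta$ in $X_0+X_1$. Let $Q$ be the quotient map onto $W=(X_0+X_1)/N$, and consider
$$\widetilde T=(T,Q):(X_0,X_1)\to(Y_0\oplus_p W,\ Y_1\oplus_p W).$$
Then $\ker\widetilde T_\sigma=N\cap\ker T_\sigma$. Let $P=\{\sigma\in J:\ker T_\sigma\subset N\}$, which contains $\theta$.

On $P$ the two kernels agree, so $\gamma(\widetilde T_\sigma)\ge\gamma(T_\sigma)$. By the continuity in (a), $\widetilde T$ has closed range at every point of the closure of $P$ in $J$. Near such a point, $\dim(\ker T_\sigma/\ker\widetilde T_\sigma)$ is constant by Proposition 9, and hence zero. So $P$ is open and closed in $J$, and $P=J$.

Thus $\overline{\ker T_\sigma}\subset\overline{\ker T_\theta}$ for all $\sigma,\theta\in J$. Equality follows by symmetry. ∎

**An application.** Consider a countable simplicial complex in which each vertex belongs to a uniformly bounded number of simplices. Its coboundary maps are bounded on $\ell^r$-cochains for $0<r<\infty$. These spaces form complex interpolation scales by [KM, Theorem 3.4].

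Theorem 1 shows that the set of $r\in(0,\infty)$ for which the $\ell^r$-cohomology in degree $n$ is Hausdorff is open. By Theorem 3(d), its dimension is locally constant wherever the cohomology in degrees $n$ and $n+1$ is Hausdorff.

## 7. The optimal radius: proof of Theorem 2

Now $p=1$, and we normalize $M=1$. By the three lines theorem, the norm of an admissible function is the maximum of its two boundary suprema. We may assume $\sigma\ne\theta$. Put
$$\zeta_\theta(z)=\frac{\sin\frac\pi2(z-\theta)}{\sin\frac\pi2(z+\theta)}.$$
This function maps the strip conformally onto the unit disc. It is continuous on the closed strip and unimodular on its boundary. Also $\zeta_\theta(\theta)=0$ and $\zeta_\theta(\sigma)=\pm\rho$.

Call a linear subspace $\mathcal M\subset\mathcal G$ *invariant at $\theta$* if $\zeta_\theta\mathcal M\subset\mathcal M$, and $g/\zeta_\theta\in\mathcal M$ whenever $g\in\mathcal M$ and $g(\theta)=0$. Both $\mathcal G$ and $\mathcal A_\theta$ are invariant at $\theta$. Write
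$$\|y\|_{\mathcal M,z}=\inf\{\|g\|:g\in\mathcal M,\ g(z)=y\}.$$

**Lemma 12.** Let $\mathcal M$ be invariant at $\theta$, and let $0<a<1$. Let $F\in\mathcal M$ with $\|F\|\le1$.

(i) If $\|F(\theta)\|_{\mathcal M,\theta}<a$, then $\|F(\sigma)\|_{\mathcal M,\sigma}\le\dfrac{a+\rho}{1+a\rho}$.

(ii) Suppose $\rho<a$. There is $t=t(a,\rho)>0$ such that, if $G\in\mathcal M$, $\|G\|\le1$ and $F(\theta)=aG(\theta)$, then
$$\|G(\sigma)-tF(\sigma)\|_{\mathcal M,\sigma}\le1-t\,\frac{a-\rho}{1-a\rho}.$$

*Proof.* In case (i), too, there is $G\in\mathcal M$ with $\|G\|\le1$ and $F(\theta)=aG(\theta)$.

Let $s=\rho$ in case (i) and $s=-\rho$ in case (ii). Choose $\zeta=\pm\zeta_\theta$ so that $\zeta(\sigma)=s$. Put $\mu=(a+s)/(1+as)$ and $c=s/(1+as)^2$, and define
$$H=\mu G+c\,\frac{1+a\zeta}{\zeta}\Big((1+a\zeta)F-(a+\zeta)G\Big).$$
The expression in large parentheses vanishes at $\theta$, so $H\in\mathcal M$. Substitution gives $H(\sigma)=F(\sigma)$. On the boundary of the strip,
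$$H=(\mu-b)G+b\,vF,\qquad b=c\,|1+a\zeta|^2,\qquad v=\frac{1+a\zeta}{a+\zeta},\qquad|v|=1.$$

In case (i), we have $0\le b\le\rho(1+a)^2/(1+a\rho)^2\le\mu$, because
$$(a+\rho)(1+a\rho)-\rho(1+a)^2=a(1-\rho)^2.$$
Hence $\|H\|\le\mu$.

In case (ii), we have $-4|c|\le b\le0$ and $0<\mu<1$. Take $t=1/(1+4|c|)$. On the boundary,
$$G-tH=(1-t\mu-t|b|)\,G+t|b|\,vF,$$
and the coefficient of $G$ is nonnegative. Hence $\|G-tH\|\le1-t\mu$. ∎

**Proof of the estimate.** Fix $a$ with $\rho<a<k$, and put $m=(a-\rho)/(1-a\rho)$. Write $\nu_z=\|\cdot\|_{\mathcal A_\theta,z}$.

The point $\theta$ is regular, so $L_\theta=\operatorname{ran}T_\theta$ by Lemma 5. Thus $\nu_z$ is a norm on $\operatorname{ran}T_z$ for $z=\theta,\sigma$. Since $T\mathcal F\subset\mathcal A_\theta$, we have $\nu_z(T_zx)\le\|x\|_{X_z}$. In particular,
$$k\,\nu_\theta(y)\le\|y\|_{Y_\theta}\qquad(y\in\operatorname{ran}T_\theta). \tag{8}$$

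*The surjection.* Let $G\in\mathcal A_\theta$ with $\|G\|\le1$. Since $a<k$, there is $f\in\mathcal F$ with $\|f\|\le1$ and $(Tf)(\theta)=aG(\theta)$. Lemma 12(ii), with $F=Tf$, gives
$$\nu_\sigma\big(G(\sigma)-T_\sigma(tf(\sigma))\big)\le1-tm .$$
So Lemma 4 applies to $T_\sigma:X_\sigma\to(\operatorname{ran}T_\sigma,\nu_\sigma)$, with $C=\lambda t$ and $r=\lambda(1-tm)$ for every $\lambda>1$ close to $1$. Letting $\lambda\downarrow1$, we get
$$\inf_{T_\sigma x=y}\|x\|_{X_\sigma}\le\nu_\sigma(y)/m\qquad(y\in\operatorname{ran}T_\sigma). \tag{9}$$

*The embedding.* Let $\nu_\sigma(y)=1$, and put $a'=a/k<1$. Choose $\lambda$ with $(a'+\rho)/(1+a'\rho)<\lambda<1$. Choose $g\in\mathcal A_\theta$ with $\|g\|\le1$ and $g(\sigma)=\lambda y$.

Lemma 12(i) forces $\nu_\theta(g(\theta))\ge a'$. By (8), $\|g(\theta)\|_{Y_\theta}\ge a$.

Suppose that $\|g(\sigma)\|_{Y_\sigma}<a''<m$ for some $a''$. Apply Lemma 12(i) to $\mathcal M=\mathcal G$, with $\theta$ and $\sigma$ interchanged. It gives
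$$\|g(\theta)\|_{Y_\theta}\le\frac{a''+\rho}{1+a''\rho}<\frac{m+\rho}{1+m\rho}=a,$$
a contradiction. Hence $\|y\|_{Y_\sigma}\ge\|g(\sigma)\|_{Y_\sigma}\ge m$.

Together with (9), this gives $\gamma(T_\sigma)\ge m^2$. Let $a\uparrow k$.

**Optimality.** Let $X_s=Y_s=L^2(\mathbb R,e^{-2sx}dx)$ for $0\le s\le1$. Then $[X_0,X_1]_s=X_s$ isometrically [BL, §5.5]. Up to a constant factor, the transform $\hat u(z)=\int e^{-zx}u(x)\,dx$ is unitary from $X_s$ onto $L^2$ of the line $\operatorname{Re}z=s$.

For $u\in C_c^\infty(\mathbb R)$ define
$$Tu(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=s}e^{zx}\zeta_\sigma(z)\hat u(z)\,dz .$$
By Cauchy's theorem this is independent of $s\in[0,1]$. Since $C_c^\infty$ is dense in $X_0\cap X_1$, the map $T$ extends to an operator on the couple. Each $T_s$ is unitarily equivalent to multiplication by $\zeta_\sigma(s+i\tau)$ on $L^2(d\tau)$. Hence $M=1$, and
$$\gamma(T_\theta)^2=\inf_\tau\frac{\sin^2\frac\pi2(\theta-\sigma)+\sinh^2\frac{\pi\tau}2}{\sin^2\frac\pi2(\theta+\sigma)+\sinh^2\frac{\pi\tau}2}=\rho^2 .$$
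At $s=\sigma$ the multiplier is continuous and has exactly one zero. So $T_\sigma$ is injective but not bounded below, and its range is not closed. ∎

**Remarks.** Only the radius in Theorem 2 is claimed to be optimal. I do not claim this for the exponent $2$, or for the constant $6$ in Theorem 3.

The exceptional points in Theorem 3(a) can occur. Let $C$ be a compact operator of infinite rank on $\ell^2$. On the couple $(\ell^2,\ell^2)$, the family $T_z=\zeta_\sigma(z)C$ has closed range only at $z=\sigma$. So Theorem 1(a) does not extend to arbitrary interpolating families.
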